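# A SHORT PROOF OF THE DESCRIPTION OF Aut End FOR FREE ASSOCIATIVE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the free associative algebra, with or without 1, on $n\ge 2$ generators over an arbitrary field. Kanel-Belov, Berzins and Lipyanski showed that semi-inner and mirror automorphisms generate the group $\operatorname{Aut}\operatorname{End}A$, and likewise the automorphism group of the category of finitely generated free associative algebras. We give a short, self-contained proof of both theorems. It follows a single idempotent endomorphism, and it needs neither Bergman's centralizer theorem nor any earlier result on quasi-inner automorphisms.

## 1. Introduction

Let $\Theta$ be a variety of algebras over a field $K$, and let $\Theta^\circ$ be the category of its finitely generated free algebras. In Plotkin's universal algebraic geometry [13], the group $\operatorname{Aut}\Theta^\circ$ controls when two algebras of $\Theta$ have the same geometry. A related and usually harder problem is to find $\operatorname{Aut}\operatorname{End}F$ for a single free algebra $F$.

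For the variety $\mathcal A$ of associative algebras, Kanel-Belov, Berzins and Lipyanski [8] determined both groups, answering a question from [11]. Our aim is to reprove their results (Theorems 4.1 and 4.2) by elementary means. We assume $n\ge2$. This is implicit in [8], whose proof uses $[x_1,x_2]$ and quotes [9, Proposition 8.1], stated for $n\geq 2$. For $n=1$ see Remark 4.3.

The proof in [8] carries a system of $n^2$ matrix units through an automorphism $\Phi$ of $\operatorname{End}A$ and reconstructs a free basis from their images. It uses Bergman's centralizer theorem [2], the freeness of the subalgebra generated by two noncommuting elements, and the Hopf property. It then quotes from [5, 9] a criterion for $\Phi$ to be quasi-inner and the classification of quasi-inner automorphisms. For the category it also quotes a reduction theorem.

We use none of these results, and we construct no basis. There are two steps.

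1. A cancellation argument shows that $\Phi$ takes one suitable idempotent to an idempotent whose image embeds in $K[t]$. Such an image has one generator, and evaluation at this generator gives a bijection of $A$ that induces $\Phi$.
2. This bijection turns addition and multiplication into associative polynomial operations, and a degree count lists all such operations.

The only outside facts needed are unique factorization of commutative polynomials and the invariance of Krull dimension under integral extensions.

Before [8], the category of free associative algebras had been treated over infinite fields in [4, 14], and quasi-inner automorphisms of $\operatorname{End}A$ in [5, 9]. The general method closest to ours is Zhitomirski's [15]. For groups, semigroups, Lie algebras and commutative algebras, see [7], [12], [9] and [1] respectively. Section 5 lists the ideas we have borrowed.

## 2. Automorphisms of the semigroup End A and of the category $\mathcal A^\circ$

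Throughout, $K$ is any field, and $\mathcal A$ is the variety of associative $K$-algebras either with 1 or without 1. We write $A=A(x_1,\dots,x_n)$ for its free algebra of rank $n$.

The *constants* of a free algebra are the elements of $K$ in the case with 1, and only $0$ in the case without 1. They are exactly the elements fixed by all endomorphisms, as one sees by sending every generator to $0$. Hence, for $\alpha\in\operatorname{End}A$,

$$\alpha(A)\text{ consists of constants}\iff \beta\alpha=\alpha\ \text{ for all }\beta\in\operatorname{End}A. \tag{2.1}$$

In particular, automorphisms of $\operatorname{End}A$ preserve this property of $\alpha$.

Degrees add under multiplication in $A$. So $\deg f(a)=\deg f\cdot\deg a$ for a nonzero $f\in K[t]$ and a nonconstant $a\in A$. Thus every nonconstant element freely generates a subalgebra of rank one.

To treat both theorems together, let $\mathcal C$ be a full subcategory of $\mathcal A^\circ$. If $A$ is its only object, then $\operatorname{Aut}\mathcal C=\operatorname{Aut}\operatorname{End}A$.

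**Definition 2.1** (cf. [8]). An automorphism $\Phi$ of $\mathcal C$ is *quasi-inner* if there are bijections $s_F:F\to\Phi(F)$, one for each object $F$, such that

$$\Phi(\nu)\,s_F=s_G\,\nu\qquad\text{for every morphism }\nu:F\to G. \tag{2.2}$$

It is *semi-inner* if the $s_F$ can be chosen to be ring isomorphisms satisfying $s_F(\kappa a)=\delta(\kappa)s_F(a)$ for all $\kappa\in K$ and $a\in F$, with a single $\delta\in\operatorname{Aut}K$.

**Definition 2.2** (cf. [8]). Let $\rho_F$ be the linear anti-automorphism of $F$ that reverses every word. The *mirror* automorphism $M$ of $\mathcal C$ fixes all objects and sends $\nu:F\to G$ to $\rho_G\nu\rho_F^{-1}$. Note that $M^2=1$.

## 3. Quasi-inner automorphisms

We first show that every automorphism of $\operatorname{End}A$ is quasi-inner. The following lemma is a special case of a theorem of Costa [6, Theorem 3.5]; we include a proof.

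**Lemma 3.1.** *Let $e\in\operatorname{End}A$ be idempotent. Suppose that $B=e(A)$ contains a nonconstant element and embeds in the free algebra of rank one. Then $B$ is generated by one nonconstant element $w$.*

*Proof.* We may assume that $A$ has 1. Otherwise adjoin 1 to $A$ and to $B$; the generator found below has zero constant term, so it also generates the original $B$.

Since $B$ embeds in $K[t]$, and $K[t]$ is integral over the image, $B$ is a commutative domain of Krull dimension one. Commutativity implies that $e$ factors as $A\to R\xrightarrow{\,r\,}B$, where $R=K[x_1,\dots,x_n]$ is the commutative polynomial ring. As $e$ is the identity on $B$, we may regard $B$ as a subalgebra of $R$, with $r|_B=\mathrm{id}$.

Let $I$ be the prime ideal of $B$ formed by the elements with zero constant term, so that $B=K\oplus I$. Take $0\ne u\in I$ and factor it into irreducibles of $R$, say $u=p_1\cdots p_m$. Then $u=r(p_1)\cdots r(p_m)$, so some factor $p=p_i$ satisfies $0\neq w:=r(p)\in I$. The ideal $J=B\cap pR$ of $B$ is prime, and

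$$0\ne u\in J=r(J)\subseteq wB\subseteq I.$$

Since $\dim B=1$, this forces $J=I$. Hence $B=K+wB$, and induction on the degree gives $B=K[w]$. □

**Proposition 3.2.** *Every automorphism $\Phi$ of $E=\operatorname{End}A$ is quasi-inner.*

*Proof.* For $a\in A$, let $\nu_a\in E$ send every generator to $a$. Then $\beta\nu_a=\nu_{\beta(a)}$ for all $\beta\in E$.

Put $\pi=\nu_{x_1}$ and $\alpha=\Phi^{-1}(\pi)$. By (2.1), some $\alpha(x_k)$ is nonconstant. So $\alpha$ is injective on the subalgebra generated by $x_k$, which is the image of the idempotent $\varepsilon=\nu_{x_k}$. Therefore $\alpha\varepsilon\beta=\alpha\varepsilon\gamma$ implies $\varepsilon\beta=\varepsilon\gamma$. Applying $\Phi$, we find that the idempotent $e=\Phi(\varepsilon)$ satisfies

$$\pi e\beta=\pi e\gamma\ \Longrightarrow\ e\beta=e\gamma\qquad(\beta,\gamma\in E).$$

Take $\beta=\nu_b$ and $\gamma=\nu_c$ with $b,c\in B=e(A)$. The implication then says that $\pi(b)=\pi(c)$ forces $b=c$. So $\pi$ embeds $B$ in $A(x_1)$. By (2.1), $B$ contains a nonconstant element. By Lemma 3.1, $B$ is freely generated by a single element $w$.

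Now consider the maps

$$A\xrightarrow{\ a\mapsto\nu_a\ }E\varepsilon\xrightarrow{\ \Phi\ }Ee\xrightarrow{\ \beta\mapsto\beta(w)\ }A.$$

The first is bijective because $\nu_a\varepsilon=\nu_a$ and $\beta\varepsilon=\nu_{\beta(x_k)}$. The second is bijective because $\Phi(\varepsilon)=e$. The third is bijective because restriction identifies $Ee$ with $\operatorname{Hom}(B,A)$, and $B$ is free on $w$. Thus $s(a)=\Phi(\nu_a)(w)$ defines a bijection of $A$. For every $\beta\in E$ we have

$$s(\beta(a))=\Phi(\beta\nu_a)(w)=\Phi(\beta)(s(a)).\qquad\square$$

We next determine all quasi-inner automorphisms.

**Lemma 3.3.** *Let $P\in K\langle x,y\rangle$ satisfy $P(P(x,y),z)=P(x,P(y,z))$ in $K\langle x,y,z\rangle$. Then*

$$P=c_0+c_1x+c_2y+\lambda xy+\mu yx,\qquad\text{with }\lambda\mu=0. \tag{3.1}$$

*Proof.* Suppose that $P$ has degree $m\ge1$ in $x$, and let $Q$ be its component of degree $m$ in $x$. The right side of the identity has degree at most $m$ in $x$. On the left side, the component of degree $m^2$ in $x$ is $Q(Q(x,y),z)$.

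This component is nonzero. Indeed, order words by length and then lexicographically, and let $\ell$ be the greatest word of $Q$. For each word $v(x,y)$, the greatest word of $v(Q(x,y),z)$ is $v(\ell,z)$. Distinct words $v$ give distinct words $v(\ell,z)$, since $\ell$ is nonempty and does not contain $z$. So the greatest of the words arising in this way cannot cancel.

Hence $m^2\le m$, and $P$ has degree at most one in $x$. The same argument for the associative polynomial $P(y,x)$ bounds the degree in $y$. So $P$ is a linear combination of $1,x,y,xy,yx$. Finally, the word $xzy$ has coefficient $0$ on the left side of the identity and $\lambda\mu$ on the right side. □

**Proposition 3.4.** *Let $\mathcal C$ contain an algebra $A$ of rank $n\ge2$, and let $\Phi\in\operatorname{Aut}\mathcal C$ be quasi-inner. Then $\Phi$ or $M\Phi$ is semi-inner.*

*Proof.* We write $s$ for all the bijections $s_F$. The maps $a\mapsto\lambda a+c$, with $\lambda\in K^*$ and $c$ a constant, are bijections that commute with all morphisms. So we may compose $s$ with any of them without losing (2.2). By (2.2), $s_F(0)$ is fixed by all endomorphisms of $\Phi(F)$ and is carried to $s_G(0)$ by a morphism. It is therefore a constant independent of $F$. Subtracting it, we may assume that $s(0)=0$.

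Suppose that every object of $\mathcal C$ carries a binary operation $*$, and that all morphisms preserve these operations. For $a,b\in F$, let $\nu:A\to F$ send $x_1,x_2$ to $a,b$ and the other generators to $0$. Then

$$a*b=\nu(x_1*x_2)=P(a,b),$$

where the polynomial $P$ does not depend on $a$, $b$ or $F$. The same reasoning applies to unary operations. If $*$ is associative, then $P$ satisfies the identity of Lemma 3.3, because $x_2,\ x_1x_2,\ x_1^2x_2$ freely generate a subalgebra of $A$.

By (2.2), all morphisms preserve the associative operations

$$a\oplus b=s(s^{-1}a+s^{-1}b),\qquad a\odot b=s(s^{-1}a\cdot s^{-1}b).$$

So both have the form (3.1).

*Addition.* Since $\oplus$ is commutative, its coefficients satisfy $\lambda=\mu$, so both vanish. The equalities $a\oplus0=0\oplus a=a$ then give $a\oplus b=a+b$. Thus $s$ is additive.

*Multiplication.* The equalities $a\odot0=0\odot a=0$ give $c_0=c_1=c_2=0$. Since $\odot$ is not identically zero, there is $\lambda\in K^*$ such that either $s(ab)=\lambda s(a)s(b)$ for all $a,b$, or $s(ab)=\lambda s(b)s(a)$ for all $a,b$. Replace $s$ by $\lambda s$. Then the $s_F$ are all ring isomorphisms or all ring anti-isomorphisms.

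*Scalars.* For $\kappa\in K^*$, all morphisms preserve the operation $a\mapsto s(\kappa s^{-1}a)$, so it is given by a polynomial $f\in K[t]$. This operation takes the value $x_1$ on $A$, so $\deg f=1$. Also $f(0)=0$. Hence $s(\kappa a)=\delta(\kappa)s(a)$ for some $\delta(\kappa)\in K^*$. With $\delta(0)=0$, the map $\delta$ is multiplicative, and it is additive because $s$ is. The same argument for $\Phi^{-1}$ and $s^{-1}$ provides an inverse of $\delta$. So $\delta\in\operatorname{Aut}K$.

If the $s_F$ are isomorphisms, then $\Phi$ is semi-inner. If they are anti-isomorphisms, then the maps $\rho_{\Phi(F)}s_F$ show that $M\Phi$ is semi-inner. □

## 4. Structure of the groups Aut End A and Aut $\mathcal A^\circ$

**Theorem 4.1.** *Let $A$ be the free associative algebra of rank $n\ge2$, with or without 1, over any field. Every automorphism of $\operatorname{End}A$ is semi-inner or is the product of the mirror automorphism and a semi-inner one. In particular, these automorphisms generate $\operatorname{Aut}\operatorname{End}A$.*

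*Proof.* Apply Proposition 3.2, and then Proposition 3.4 with $A$ as the only object of $\mathcal C$. □

**Theorem 4.2.** *Every automorphism of the category $\mathcal A^\circ$ is semi-inner or is the product of the mirror automorphism and a semi-inner one. In particular, these automorphisms generate $\operatorname{Aut}\mathcal A^\circ$.*

*Proof.* Let $\Phi\in\operatorname{Aut}\mathcal A^\circ$. The algebras of rank one are exactly the non-initial objects that are retracts of every non-initial object. Indeed, they have this property, and an algebra of larger rank, being noncommutative, is not a retract of one of them. So $\Phi$ takes an algebra $A(x)$ of rank one to an algebra $A(w)$ of rank one.

For $a\in F$, let $\iota_a:A(x)\to F$ send $x$ to $a$, and put $s_F(a)=\Phi(\iota_a)(w)$. The map $s_F:F\to\Phi(F)$ is bijective, since $\Phi$ is bijective on each set of morphisms. The equality $\nu\iota_a=\iota_{\nu(a)}$ gives (2.2). Now apply Proposition 3.4. □

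**Remark 4.3.** Theorem 4.1 also holds for $A=K[x]$ when $K$ is infinite; the one-variable problem is the subject of [3]. Here $\Phi(\nu_f)=\nu_{s(f)}$, where $s$ is an automorphism of $K[x]$ under composition. Such an $s$ permutes the constants and permutes the polynomials of degree one. After changing $\Phi$ by an inner automorphism, we may assume that $\delta=s|_K$ fixes $0$ and $1$.

We have $s(f)(\delta(c))=\delta(f(c))$ for all $c\in K$. Evaluation at $0$ and $1$ gives $s(\kappa x)=\delta(\kappa)x$. Also $s(x+1)=x+1$, since $s(x+1)$ has degree one, has no fixed point, and sends $0$ to $1$. Hence $\delta$ is multiplicative and $\delta(c+1)=\delta(c)+1$, so $\delta\in\operatorname{Aut}K$. As $K$ is infinite, $s(f)$ is obtained by applying $\delta$ to the coefficients of $f$. Thus $\Phi$ is semi-inner.

We make no claim about $\operatorname{End}A$ for $n=1$ when $K$ is finite or $A$ has no 1. The argument of [8] does not cover these cases either.

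## 5. Acknowledgments

Theorems 4.1 and 4.2 are due to the authors of [8]. The proof above also owes the following to earlier work.

- The endomorphisms $\nu_a$, the criterion (2.1), the choice of an index with nonconstant image, and the recovery of $s$ from $\Phi(\nu_a)$ all appear in [15].
- The relation $\alpha\beta=\alpha\gamma$ is used in [1] to detect kernels inside an endomorphism semigroup.
- Viewing the transported operations as polynomials is the method of [14, 15]. The bijections in the proof of Theorem 4.2 are those of [14].
- The affine normalization of $s$, and a comparison of coefficients that gives $\lambda\mu=0$, appear in [5].
- The commutative analogue of the degree bound in Lemma 3.3 is [10, Proposition 2]. Lemma 3.1 is contained in [6].

What we have not found elsewhere is the proof of Proposition 3.2 from a single idempotent, by cancellation and Lemma 3.1. This is the step that removes the matrix units and the structure theory of free algebras.
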